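# Knotting of algebraic curves in $\mathbb{CP}^2$ beyond rim surgery

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $d\ge3$ we construct infinitely many smooth surfaces in $\mathbb{CP}^2$, topologically isotopic to a non-singular curve of degree $d$, which remain pairwise non-equivalent even when arbitrary Fintushel–Stern knot surgeries are allowed in their complements. For $d\ge4$, all their smooth symmetries act trivially on their first homology. Both facts come from a realization theorem. Every symmetric Laurent polynomial in $(d-1)(d-2)$ variables with coefficient sum $1$ is the relative Seiberg–Witten polynomial of a surface topologically isotopic to the curve, and for $d\ge4$ so are many non-symmetric ones.

## 1. Introduction

Let $C\subset\mathbb{CP}^2$ be a non-singular algebraic curve of degree $d\ge3$ and genus $g=(d-1)(d-2)/2$. We prove the following.

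**1.1. Theorem.** *There are smooth surfaces $F_1,F_2,\dots\subset\mathbb{CP}^2$, each topologically isotopic to $C$, with the following properties.*

1. *No two of the pairs $(\mathbb{CP}^2,C),(\mathbb{CP}^2,F_1),(\mathbb{CP}^2,F_2),\dots$ can be joined by a finite sequence of diffeomorphisms, FS-surgeries and inverses of FS-surgeries.*
2. *If $d\ge4$, every diffeomorphism of $(\mathbb{CP}^2,F_n)$ induces the identity on $H_1(F_n)$. In particular, $F_n$ is not smoothly isotopic to a surface invariant under complex conjugation.*
3. *For every $q$ dividing $d$, the $q$-fold cyclic coverings of $\mathbb{CP}^2$ branched along $F_n$ and along $C$ are diffeomorphic.*

An *FS-surgery* [FS1] on a pair $(X,F)$ removes any copy of $T^2\times D^2$ from $X\smallsetminus F$ and glues in $S^1\times E_J$. Here $E_J$ is the exterior of a knot $J\subset S^3$, and its longitude is glued to $\partial D^2$. The intermediate pairs in (1) may have other ambient manifolds and other fundamental groups.

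Finashin [F1] found, for even $d\ge6$, infinitely many smoothly non-equivalent surfaces with the degree, genus and complement group of $C$. This was extended to $d\ge5$ in [F2] and to $d\ge3$ by Kim [K]. Kim and Ruberman [KR] proved that these surfaces are topologically isotopic to $C$. For conics see [Mi] and [CO]. Baykur and Sunukjian [BS, Remark 19] obtained examples whose orientation-preserving smooth symmetries act on $H_1$ by $\pm1$, and they point out that their method cannot exclude $-1$.

For $d\ge3$ all these examples come from $C$ by annulus rim surgeries or twist rim surgeries, which are FS-surgeries. So they all lie in a single class of the equivalence relation in (1).

We distinguish surfaces by a version of the relative invariant of [FS2]. Let $X$ be a closed oriented smooth $4$-manifold with $H_1(X)=0$ and intersection form $\langle1\rangle$. Let $F\subset X$ be a connected oriented surface of genus $g$ with $F\cdot F=d^2$, and let $E$ be its exterior. Put $H=H_1(F)$ and $\Lambda=\mathbb Z[H]$. We write $\bar P$ for the image of $P\in\Lambda$ under $h\mapsto h^{-1}$, $P(1)$ for its coefficient sum, and $\doteq$ for equality up to a unit $\pm h$. By the homology sequence of $(X,E)$, sending a curve in $F$ to the rim torus over it in $\partial E$ gives an isomorphism $\rho\colon H\to H_2(E)$. (The convention for orienting rim tori is fixed in §5.)

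Blow up $2d^2$ points of $C$. Let $N$ be the exterior of the proper transform, and $\kappa\in H^2(N)$ the restriction of the canonical class. Choose an orientation-reversing isomorphism of circle bundles $\phi\colon\partial E\to\partial N$ covering an orientation-preserving diffeomorphism $F\to C$, and put $W=E\cup_\phi N$. Then $H_1(N)=H_1(W)=0$ and $b_+(W)=2g+1$. The kernel of $H^2(W)\to H^2(N)$ is Poincaré dual to $H_2(E)$, which injects into $H_2(W)$. So the characteristic classes that restrict to $\kappa$, if there are any, form a coset $c_0+2\rho(H)$. Put
$$
\mathcal S_{F,\phi}=\sum_{h\in H}SW_W\bigl(c_0+2\rho(h)\bigr)\,h\ \in\Lambda .
$$
This is well defined up to a unit. We say that $F$ *has polynomial* $P$ if $\mathcal S_{F,\phi}\doteq P$ for both orientations of $F$ and all $\phi$. By uniqueness of tubular neighborhoods, a diffeomorphism $f$ of pairs takes a surface with polynomial $P$ to one with polynomial $f_*P$.

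**1.2. Theorem.** *Let $P\in\mathbb Z[H_1(C)]$ satisfy $P(1)=1$. Assume that $P=\bar P$, or that $d\ge4$ and*
$$
P=S+(s-1)(t-1)Q,\tag{$*$}
$$
*where $S=\bar S$, $Q$ is arbitrary, and $s,t$ are two members of a basis of $H_1(C)$ with intersection number zero. Then some smooth surface topologically isotopic to $C$ has polynomial $P$, and its cyclic branched coverings are diffeomorphic to those of $C$.*

*If $d\ge6$ is even, there are also infinitely many smooth surfaces topologically isotopic to $C$ which have this same polynomial $P$ and pairwise non-diffeomorphic double branched coverings.*

Thus the conclusion of the main theorem of [F1] holds with any one of these polynomials prescribed in advance.

The construction is a single surgery along a null-homologous torus. Let $F^\circ$ be the complement of a disc $D\subset F$. The part of a collar of $\partial E$ lying over $F^\circ$ is a product $S^1\times F^\circ\times I$, where $I=[0,1]$ and level $1$ lies in $\partial E$. Take a framed null-homologous knot $K\subset F^\circ\times I$. Perform Dehn surgery along $K$, multiplied by $S^1$, inside this product. We call this a *collar surgery*, and denote the new pair by $(X_K,F_K)$ and the new exterior by $E_K$. Since $K$ is null-homologous, the result does not depend on the trivialization of the circle bundle over $F^\circ$. A neighborhood of $F$ is untouched, so $H_1(F_K)=H$.

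Let $\widetilde F\to F$ be the maximal abelian covering. For disjoint oriented closed curves $x,y\subset\widetilde F\times I$, let $\operatorname{lk}(x,y)$ be the algebraic number of crossings at which $x$ passes over $y$. If $\widetilde K$ is a lift of $K$ and $\widetilde K'$ is its push-off along the framing, put
$$
P_K=\sum_{h\in H}\operatorname{lk}(\widetilde K',h\widetilde K)\,h\ \in\Lambda .
$$
Call $K$ *admissible* if $P_K(1)=\pm1$ and the height function $K\to I$ has exactly one maximum and one minimum.

**1.3. Proposition.** *Let $X=\mathbb{CP}^2$, $\pi_1(E)=\mathbb Z/d$, and let $K$ be admissible. Then $X_K$ is diffeomorphic to $\mathbb{CP}^2$, with $[F_K]$ corresponding to $[F]$, and $\pi_1(E_K)=\mathbb Z/d$. For $q$ dividing $d$, the $q$-fold cyclic coverings branched along $F_K$ and along $F$ are diffeomorphic.*

**1.4. Proposition.** *Under the same assumptions, $F_K\subset\mathbb{CP}^2$ is topologically isotopic to $F$.*

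The smooth type is controlled by the following formulas.

**1.5. Proposition.**

(a) *The curve $C$ has polynomial $1$.*

(b) *A collar surgery along an admissible knot $K$ multiplies $\mathcal S_{F,\phi}$ by $P_K$.*

(c) *An FS-surgery via $J$ along a torus in the class $\rho(h)$ multiplies $\mathcal S_{F,\phi}$ by the Alexander polynomial $\Delta_J(h)$.*

The factors in (c) are symmetric and involve one variable only. Those in (b) are much less restricted.

**1.6. Proposition.** *Every $P$ as in Theorem 1.2 equals $P_K$ for some admissible knot $K$.*

These propositions give the first part of Theorem 1.2. The second part is proved in §6.

To deduce Theorem 1.1, choose a basis $t_1,\dots,t_{2g}$ of $H_1(C)$, with $t_1,t_2$ of intersection number zero if $d\ge4$. Put $\varepsilon=0$ for $d=3$ and $\varepsilon=1$ otherwise. For $n\ge1$, let $F_n$ be the surface given by the first part of Theorem 1.2 for
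$$
P_n=1+\sum_{i=1}^{2g}\Bigl(2ni\,(t_i^3+t_i^{-3}-2)+\varepsilon\,(t_1-1)(t_2-1)\,t_i^3\Bigr).
$$
Put $F_0=C$ and $P_0=1$. Property (3) is immediate.

For $d\ge4$ and $n\geq 1$, the monomials $1$, $t_i^3$, $t_i^{-3}$ have coefficients $1-4ng(2g+1)$, $2ni+1$, $2ni$. Their absolute values are pairwise distinct and greater than $1$, and all other non-zero coefficients are $\pm1$. Hence an automorphism $A$ of $H$ with $A(P_n)\doteq P_n$ is the identity. This proves (2).

For (1), we first check that $P_n$ is not divisible by any non-unit $p(u)$, where $u\in H$ is primitive and $p$ is a Laurent polynomial in one variable. Such a $p$ would have $p(1)=\pm1$, and so at least two terms. Every line in the direction $u$ that meets the support of $P_n$ in $H=\mathbb Z^{2g}$ would then meet it at least twice. The exponent of $t_i^{-3}$ is the only point of the support with negative $i$-th coordinate, so all $2g$ coordinates of $u$ would be non-zero. But each point of the support has a zero coordinate, so the line through the origin gives a contradiction.

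Now suppose that a sequence as in (1) joins $F_m$ to $F_n$. Carry an orientation of the surface and a gluing map $\phi$ along the sequence. By Proposition 1.5(c),
$$
P_n\prod_i\Delta_{J_i}(h_i)\doteq A(P_m)\prod_j\Delta_{J'_j}(h'_j)
$$
for some automorphism $A$ of $H$. Every prime factor of an element $\Delta_J(h)$ has the form $p(u)$, up to a unit. Unique factorization in $\Lambda$ gives $P_n\doteq A(P_m)$. Comparing the coefficients of largest absolute value gives $m=n$.

## 2. The ambient manifold and the fundamental group after a collar surgery

Let $M$ be the result of surgery on $F\times I$ along an admissible knot $K$, and put $\partial_iM=F\times\{i\}$. The projection $H_1(F\times I\smallsetminus K)\to H$ kills the meridian and the longitude of $K$. It therefore defines a system of coefficients $\Lambda$ on $M$.

**2.1. Lemma.** *The manifold $M$ is obtained from a collar of $\partial_0M$ by attaching one $1$-handle and one $2$-handle. The resulting complex $C_*(M,\partial_0M;\Lambda)$ is $\Lambda\xrightarrow{P_K}\Lambda$, up to a unit. In particular $H_*(M,\partial_0M;\mathbb Z)=0$.*

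*Proof.* We may assume that the level $\frac12$ cuts $K$ into a lower arc $K_-$ and an upper arc $K_+$. Each has one critical point, and so is parallel into that level. Let $V_-$ be the complement in $F\times[0,\frac12]$ of an open tubular neighborhood of $K_-$, and let $V_+$ be the closure of $F\times I\smallsetminus V_-$.

Each of $V_\pm$ is the boundary connected sum of $F\times I$ and a solid torus, and $K$ is the core of the solid torus in $V_+$. Surgery on the core of a solid torus gives a solid torus. So $M$ is also a union of two such pieces, which is the first claim.

The sequence of the triple $(F\times I,\ F\times I\smallsetminus K,\ F\times\{0\})$ shows that $H_1(F\times I\smallsetminus K,F\times\{0\};\Lambda)$ is freely generated by the meridian of $\widetilde K$. Pushing $\widetilde K'$ vertically down to level $0$ shows that its class is $P_K$ times this generator. Thus $H_1(M,\partial_0M;\Lambda)=\Lambda/(P_K)$, and this determines the differential up to a unit. ∎

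*Proof of Proposition 1.3.* Pull the normal disc bundle of $F$ back to the exterior of $K$ in $F\times I$. Extend it to a disc bundle $\xi$ over $M$, using the trivialization over $F^\circ$. Then $E_K$ is the union of $E$ and the circle bundle $S(\xi)$, and $X_K$ is obtained by adding $\xi|_{\partial_1M}$.

Attach the total space of $\xi$ to $X\times I$ by identifying $\xi|_{\partial_0M}$ with the tubular neighborhood of $F$ in $X\times\{1\}$. This gives a $5$-dimensional cobordism from $X$ to $X_K$. By Lemma 2.1 it has one $1$-handle and one $2$-handle. The middle level is $X\#(S^1\times S^3)$, with fundamental group $\mathbb Z$. The attaching circle of the $2$-handle generates this group, because $P_K(1)=\pm1$.

Homotopic circles in a $4$-manifold are isotopic, so the attaching circle can be made to pass over the $1$-handle exactly once. The handles cancel, and $X_K\cong X$. The zero section of $\xi$ is a homology between $F$ and $F_K$.

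Similarly, $E_K$ is obtained from $E$ by attaching the products of $S^1$ with the two handles of $M$. The group $\pi_1(E)=\mathbb Z/d$ is generated by the meridian $\mu$ of $F$. The first attachment adds a generator $x$ commuting with $\mu$. The second adds a relation $x^{\pm1}\mu^j=1$. Hence $\pi_1(E_K)=\mathbb Z/d$.

Finally, the $q$-fold covering of $X$ branched along $F$ is simply connected, and the preimage of $S(\xi)$ in the $q$-fold covering of $E_K$ is again a circle bundle over $M$. So the same cancellation of handles applies to the branched coverings. ∎

## 3. Topological triviality of the knotting

The next lemma follows the surgery-theoretic approach of Kim and Ruberman [KR], who treated FS-surgeries.

**3.1. Lemma.** *Let $F,F'\subset\mathbb{CP}^2$ be smooth oriented surfaces of degree $d$, whose exteriors $E,E'$ have fundamental group $\mathbb Z/d$. Suppose that a continuous map $f\colon E'\to E$ restricts to an isomorphism of oriented circle bundles $\partial E'\to\partial E$, covering an orientation-preserving diffeomorphism $F'\to F$. Then this diffeomorphism is induced by a topological ambient isotopy.*

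*Proof.* Both groups are generated by meridians, so $f$ is an isomorphism on $\pi_1$. The universal coverings have connected boundaries. Their reduced homology is therefore concentrated in degree $2$, where it is free of rank $d\chi(E)-1=d\chi(E')-1$. The lift of $f$ has degree one, so it is surjective on homology, and hence bijective. Thus $f$ is a homotopy equivalence.

Its Whitehead torsion satisfies $\tau=-\bar\tau$ by duality. The group $\operatorname{Wh}(\mathbb Z/d)$ is torsion-free and its involution is trivial [O]. So $f$ is simple.

The topological normal invariant of $f$ relative to the boundary consists of the signature difference, which is zero, and a class $k\in H^2(E,\partial E;\mathbb Z/2)=H_2(E;\mathbb Z/2)$. We use two facts from [KT].

- When the signatures agree, the difference of the Kirby–Siebenmann invariants is $k\cdot k$.
- If $\alpha\in\pi_2(E)$ has $w_2(\alpha)=0$, the pinch map $E\to E\vee S^4\to E$ defined by $\alpha\circ\eta^2$ is a self-equivalence fixing the boundary. It acts trivially on homology, and its normal invariant is $\alpha$ mod $2$.

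Both manifolds are smooth, so $k\cdot k=0$. Therefore $k$ vanishes in $H_2(\mathbb{CP}^2;\mathbb Z/2)$, and is the reduction of a class $\rho(h)$. This class has square zero, and it is spherical because $H_2(\mathbb Z/d)=0$. After composing $f$ with the corresponding pinch map, we may assume that its normal invariant vanishes.

We have $L_5^s(\mathbb Z[\mathbb Z/d])=0$ [W], and the surgery sequence and the $s$-cobordism theorem hold for finite fundamental groups [FQ]. So $f$ is homotopic, relative to the boundary, to a homeomorphism. Extend it over the tubular neighborhoods. The resulting homeomorphism of $\mathbb{CP}^2$ takes $F'$ to $F$ and acts trivially on $H_2$. It is therefore isotopic to the identity [Pe], [Q]. ∎

*Proof of Proposition 1.4.* Let $L$ be the component of the free loop space of $E$ containing $\mu$. The evaluation fibration gives an exact sequence
$$
\pi_2(E)\xrightarrow{\,1-\mu\,}\pi_2(E)\longrightarrow\pi_1(L)\longrightarrow\mathbb Z/d\longrightarrow1 .
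$$
Since $\mu$ generates $\mathbb Z/d$, the group $\pi_1(L)$ is a central extension of a cyclic group. Hence it is abelian.

The map $F^\circ\times I\to L$, $x\mapsto S^1\times\{x\}$, therefore takes the null-homologous knot $K$ to a contractible loop. In other words, the inclusion $S^1\times K\to E$ extends to a map $S^1\times D^2\to E$.

The trace of the collar surgery is a cobordism from $E$ to $E_K$, which is a product along $\partial E$. It deformation retracts to $E\cup_{S^1\times K}(S^1\times D^2)$, and so it retracts to $E$. Restricting this retraction gives a map $E_K\to E$ equal to the identity on the boundary. Now apply Lemma 3.1. ∎

## 4. Knots with prescribed self-linking

The intersection form of $\widetilde F$ defines a pairing
$$
\langle x,y\rangle=\sum_{h\in H}(x\cdot hy)\,h,\qquad x,y\in H_1(\widetilde F).
$$
It is $\Lambda$-linear in $x$, and $\langle y,x\rangle=-\overline{\langle x,y\rangle}$. Since $\operatorname{lk}(x,y)-\operatorname{lk}(y,x)=x\cdot y$, we have
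$$
P_K-\bar P_K=\langle\widetilde K,\widetilde K\rangle .
$$
This is the only restriction on $P_K$. The proof adapts Levine's method [L] of realizing Alexander polynomials by clasps.

**4.1. Lemma.** *If $P(1)=1$ and $P-\bar P=\langle v,v\rangle$ for some $v\in H_1(\widetilde F)$, then $P=P_K$ for an admissible knot $K$.*

*Proof.* Choose nearby points $p,p'\in F^\circ$. Let $\beta\colon[\frac13,\frac23]\to F^\circ\smallsetminus\{p\}$ be a loop based at $p'$. Join the graph of $\beta$ to the vertical segment $\{p\}\times[\frac13,\frac23]$ by two short arcs. This gives a knot $K_\beta$ with one maximum and one minimum.

Choose $\beta$ whose lift to $\widetilde F$ is closed and represents $v$, and frame $K_\beta$ arbitrarily. Then $P-P_{K_\beta}$ is symmetric. So it is an integral combination of $1$ and of elements $h+h^{-1}$ with $h\ne1$.

Append to $\beta$ a lasso which follows a loop in the class $h$, encircles $p$ once, and returns along the same loop. This is a crossing change between the two strands. In the covering it is a crossing change between $\widetilde K_\beta$ and $h\widetilde K_\beta$, together with its translates. Apart from the constant term, it adds $\pm(h+h^{-1})$ to $P_{K_\beta}$, and either sign can be chosen. The constant term is adjusted at the end by changing the framing. ∎

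*Proof of Proposition 1.6.* If $P=\bar P$, take $v=0$.

Otherwise, represent $s$ and $t$ by disjoint simple closed curves $c_1$ and $c_4$ with connected complement. Complete them to a chain $c_1,c_2,c_3,c_4$, in which consecutive curves cross once and the others are disjoint. The boundaries of regular neighborhoods of $c_1\cup c_2$ and of $c_3\cup c_4$ are null-homologous simple closed curves. Let $e,e'\in H_1(\widetilde F)$ be the classes of their lifts. Distinct lifts of a simple curve are disjoint, so $\langle e,e\rangle=\langle e',e'\rangle=0$.

The class $e$ is represented by a lift of the commutator of $c_1$ and $c_2$. In this cycle the lifts of the edge $c_2$ occur with coefficient $1-s$, up to a unit. Likewise, the lifts of $c_3$ occur in $e'$ with coefficient $1-t$, up to a unit. The graphs $c_1\cup c_2$ and $c_3\cup c_4$ meet only at the crossing of $c_2$ with $c_3$. Hence $\langle e,e'\rangle\doteq(1-s)(1-t^{-1})$. After changing the lift and orientation of $e$, we have $\langle e,e'\rangle=(s-1)(t-1)$.

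For $v=Qe+e'$ we obtain
$$
\langle v,v\rangle=(s-1)(t-1)Q-\overline{(s-1)(t-1)Q}=P-\bar P ,
$$
and Lemma 4.1 applies. ∎

## 5. The Seiberg–Witten polynomial after a collar surgery

For a closed oriented $4$-manifold $W$ with $b_+>1$, put $SW_W=\sum_c SW_W(c)\,e^c$, where only zero-dimensional moduli spaces are counted. We identify classes with their Poincaré duals. We also regard $SW_W$ as the function $\nu\mapsto\sum_c SW_W(c)\,e^{c\cdot\nu}$ on $H_2(W;\mathbb R)$.

Put $Y=S^1\times F$. If $W$ contains $Y$, let $SW_W^{\rm top}$ be the sum of the terms with $c\cdot F=2g-2$. We use the following gluing theorem of Kronheimer and Mrowka ([KM2, §2]; see also [KM1, §3]).

> Let $\eta$ be a real $1$-cycle in $Y$, with $\eta\cdot F\ne0$ if $g=1$. The Floer group $HM(Y|F;\Gamma_\eta)$ with real local coefficients is one-dimensional. The group of a disjoint union of copies of $\pm Y$ is the tensor product of their groups. If $W$ is cut into two parts along such a union, and a real $2$-cycle $\nu$ meets each copy in such an $\eta$, then $SW_W^{\rm top}(\nu)$ is the pairing of the relative invariants of the two parts. Each relative invariant depends only on that part and on the piece of $\nu$ in it.

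We first compute one closed example. Let $\widehat M$ be obtained from $M$ by identifying $\partial_0M$ with $\partial_1M$. By Lemma 2.1, $H_1(\widehat M)=H\oplus\mathbb Z$. The second summand is generated by the circle $z$ through a point of $D$. Put $\Theta=[S^1\times z]$.

**5.1. Lemma.** *For some $h_0\in H$,*
$$
SW^{\rm top}_{S^1\times\widehat M}=\pm\, e^{(2g-2)\Theta+\rho(h_0)}\,P_K(e^{2\rho}),
$$
*where $P_K(e^{2\rho})$ is the result of substituting $e^{2\rho(h)}$ for each $h\in H$.*

*Proof.* Since $b_1(\widehat M)\ge3$, the basic classes of $S^1\times\widehat M$ are pulled back from $\widehat M$, with the same invariants [B]. By Meng and Taubes [MT], their generating function is the Milnor torsion of $\widehat M$, symmetrized and with doubled exponents. We compute this torsion by the usual factorization for homology cylinders (compare [S]).

Let $\mathbb K$ be the field of fractions of $\Lambda$. By Lemma 2.1 and duality, the two boundary inclusions $i_0,i_1\colon F\to M$ are homology equivalences over $\mathbb K$. The homology $H_*(F;\mathbb K)$ is concentrated in degree $1$ and has dimension $2g-2$. Let $r=i_0^{-1}i_1$ be the resulting automorphism of it.

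The chain complex of $\widehat M$ over $\mathbb K(z)$ is the mapping cone of $i_0-zi_1$. This map is chain homotopic to $i_0\circ(1-zr)$. By multiplicativity, the torsion is
$$
P_K\cdot\det(1-zr),
$$
up to sign and a monomial. It has degree exactly $2g-2$ in $z$, and its constant coefficient is $P_K$. By symmetry, its two extreme coefficients are $P_K$ and $\bar P_K$ up to units, and they correspond to the classes with $c\cdot F=\pm(2g-2)$.

Which of the two corresponds to $+(2g-2)$ depends only on orientation conventions. We choose the universal sign in $\rho(h)=\pm[S^1\times h]$ so that the formula holds as stated. ∎

*Proof of Proposition 1.5.* (a) For any $\phi$, the manifold $W$ is a symplectic sum [G], after rescaling one of the two forms so that the areas agree. Its canonical class $c_0$ restricts to $\kappa$. The symplectic class $\omega$ vanishes on the rim tori, since they are null-homologous in $\mathbb{CP}^2$.

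By Taubes [T1], $SW_W(c_0)=\pm1$, and $c_0$ is the only basic class $c$ with $c\cdot\omega=c_0\cdot\omega$. So $\mathcal S_{C,\phi}\doteq1$. Complex conjugation gives the same result for the opposite orientation of $C$.

(b) Put $W=E\cup_\phi N$ and $W'=E_K\cup_\phi N$. They differ by surgery along the torus $\tau=S^1\times K$.

We first identify their homology. Let $m$ and $\lambda$ be the meridian and the null-homologous longitude of $K$, so that the surgery slope is $m\pm\lambda$. The torus $S^1\times\lambda$ bounds in $W\smallsetminus\tau$. It follows that $H_2(W\smallsetminus\tau)$ maps onto both $H_2(W)$ and $H_2(W')$ with the same kernel, generated by $S^1\times m$ and $m\times\lambda$. This identifies $H_2(W)$ with $H_2(W')$, compatibly with the intersection forms and with the inclusions of $N$.

Next we move $\tau$ into a copy of $Y\times I$. We may assume that all the blown-up points lie in the image of $D$ in $C$. After the first $d^2$ blow-ups the curve has a neighborhood $D^2\times F$, and the other $d^2$ blow-ups take place inside it. The boundary of this neighborhood is a copy of $Y$ in $N$, with $\kappa\cdot F=2g-2$. Its fiber $F$ is non-zero in $H_2(W;\mathbb R)$: it has intersection number $\pm1$ with the difference of two exceptional classes, one from each batch.

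Over $F^\circ$, this copy of $Y$ is parallel to $\partial N$. Sliding along the collar therefore moves $\tau$ to $S^1\times K\subset Y\times I$. Thus $W'$ is obtained from $W$ by replacing $Y\times I$ with $S^1\times M$. The same replacement turns $T^2\times F$ into $S^1\times\widehat M$.

Take a real $2$-cycle $\nu\subset W\smallsetminus\tau$ with $\nu\cdot F\ne0$, meeting both ends of $Y\times I$ in the same cycle $\eta$. Its piece in $Y\times I$ defines relative invariants of $Y\times I$ and of $S^1\times M$. They lie in the same one-dimensional space.

To find their ratio, close up both manifolds by another copy of $Y\times I$ carrying the chain $\eta\times I$. Apply Lemma 5.1 to $M$, and to $F\times I$, for which the polynomial is $1$. This shows that the invariant of $Y\times I$ is non-zero, and that the ratio is the value at $\nu$ of $\pm e^{\rho(h_1)}P_K(e^{2\rho})$, for a fixed $h_1\in H$.

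Now pair both invariants with that of $W\smallsetminus(Y\times I)$. We get
$$
SW_{W'}^{\rm top}=\pm\, e^{\rho(h_1)}\,P_K(e^{2\rho})\cdot SW_W^{\rm top}
$$
on a dense set of classes $\nu$, and hence identically. Adding a rim class does not change the restriction of a class to $N$. Keeping the terms that restrict to $\kappa$ gives $\mathcal S_{F_K,\phi}\doteq P_K\,\mathcal S_{F,\phi}$. Reversing the orientation of $F$ only changes the sign of $P_K$, so the formula holds for both orientations.

(c) Apply Lemma A of the appendix to $W$, and keep the terms that restrict to $\kappa$. ∎

**Remarks.**

1. The condition on $P(1)$ is necessary, up to sign. The product formulas of [MST] (for $g\ge2$) and [T2] (for $g=1$) identify $\mathcal S_{F,\phi}(1)$, for $F\subset\mathbb{CP}^2$, with an invariant of $\mathbb{CP}^2\#d^2\overline{\mathbb{CP}}{}^2$ in a chamber depending only on $[F]$. Its value is therefore $\pm1$, as for $C$.
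2. For $d=3$ we have $\kappa=0$, so conjugation symmetry makes $\mathcal S_{F,\phi}$ symmetric. Thus Theorem 1.2 gives all possible polynomials in degree $3$.
3. For $d\ge4$ the result falls short of a complete list. We do not know whether every non-symmetric $P$ with $P(1)=1$ occurs. We also do not decide which elements of the Torelli group of $F_n$ extend smoothly over $\mathbb{CP}^2$.

## 6. Infinitely many surfaces with the same polynomial

*Proof of the second part of Theorem 1.2.* Let $d\ge6$ be even. We use the annulus membrane of [F1, Propositions 1.3–1.5 and Lemma 2.1]. After an isotopy of $C$, it has a neighborhood $U=S^1\times D^3$ with the following properties.

- $U\cap C=S^1\times a$, where $a\subset D^3$ is a trivial tangle of two arcs.
- The group $\pi_1(\mathbb{CP}^2\smallsetminus(U\cup C))$ is cyclic, generated by a meridian of $C$.
- In the double plane $Z$ branched along $C$, the preimage of $U$ is $S^1\times V$, where the solid torus $V$ covers $D^3$. The torus $T=S^1\times(\text{core of }V)$ has infinite order in $H_2(Z)$.

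View $\partial D^3$ as the quotient of the torus $\partial V$ by $-1$. Take a generic straight circle in $\partial V$ in the class of a meridian plus twice a longitude. Its image is a simple closed curve $b\subset\partial D^3\smallsetminus a$. The class is congruent to the meridian mod $2$, so $b$ separates the two ends of one arc from the two ends of the other. Hence $b$ is null-homologous in $D^3\smallsetminus a$. Being a product of two meridians with opposite signs, it is also null-homotopic in the complement of $C\cup\operatorname{Int}U$.

Push $b$ slightly into $D^3$ and perform an FS-surgery via $J$ along $S^1\times b$. Match the $S^1$ factors, and glue the meridian of $J$ to the zero-framed longitude of $b$. Since $b$ is unknotted in $D^3$, the ball is replaced by a ball. We thus obtain a surface $C_J\subset\mathbb{CP}^2$.

The meridian of $J$ is null-homotopic in the complement of $C_J$, so the whole group of $J$ dies there. By van Kampen's theorem, the complement group is still $\mathbb Z/d$. The degree one map $E_J\to S^1\times D^2$ and Lemma 3.1 show that $C_J$ is topologically isotopic to $C$. The torus $S^1\times b$ is null-homologous in the exterior of $C$. So $C_J$ has polynomial $1$, by Proposition 1.5(a) and (c).

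This torus lifts to two tori in $Z$, each in the class $\pm2[T]$. By Lemma A, the double covering $Z_J$ branched along $C_J$ satisfies
$$
SW_{Z_J}=\Delta_J(e^{4T})^2\cdot SW_Z .
$$
Here $SW_Z\ne0$, since $Z$ is a Kähler surface with $b_+>1$. If $J$ is a sum of $n$ trefoils, the first factor has a non-zero root of multiplicity $2n$. Then $Z_J$ has at least $2n+1$ basic classes. So the manifolds $Z_J$ fall into infinitely many diffeomorphism types.

Finally, perform on each $C_J$ a collar surgery with $P_K=P$. By Propositions 1.3–1.5, the resulting surface is topologically isotopic to $C$, has polynomial $P$, and has double branched covering $Z_J$. ∎

## Appendix: FS-surgery along an arbitrary torus

The formula of [FS1] is stated for a torus that lies in a cusp neighborhood and has simply connected complement. We include the reduction of the general case to that one. The homologically essential case also follows from [T2] and [MT]. For Ozsváth–Szabó invariants compare [Ma].

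**Lemma A.** *Let $W$ be a closed oriented $4$-manifold with $H_1(W)=0$ and $b_+(W)>1$. Let $W_J$ be obtained by an FS-surgery via $J$ along a torus $\tau$. Then $SW_{W_J}=\Delta_J(e^{2\tau})\,SW_W$, where $\Delta_J$ is symmetric and $\Delta_J(1)=1$.*

*Proof.* Put $Q_0=T^2\times D^2$ and $Q_J=S^1\times E_J$. We use the gluing formulas and the Floer groups of $T^3$ from [KM1, §§3.5–3.10].

Suppose $[\tau]\ne0$. A generic real class is represented by a cycle meeting $T^3=\partial Q_0$ in a non-zero multiple $\eta$ of the meridian. The Floer group of $T^3$ with coefficients $\Gamma_\eta$ is one-dimensional. So the ratio of the relative invariants of $Q_J$ and $Q_0$ can be computed in one example. For a fiber of an elliptic K3 surface, [FS1] gives the stated factor.

Suppose $[\tau]=0$. Then every class is represented outside $Q_0$, and $b_+(W\smallsetminus Q_0)>1$. It suffices to show that $Q_0$ and $Q_J$ have equal relative invariants in $\widehat{HM}(T^3;\mathbb R)$. These invariants, and those of all other fillings of $T^3$ by $T^2\times D^2$, lie in one graded summand, which has dimension $3$.

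Choose a basis $p_1,p_2,p_3$ of $H^1(T^3;\mathbb Z)$ such that each $p_i$ takes the value $1$ on the meridian of $Q_0$. Identify $T^3$ with the boundary of a fiber complement in a K3 surface, so that $p_i$ is the class of the projection to the base circle. Pairing with the relative invariant of this complement defines a linear functional $\ell_i$. Its value on a filling is the sum of the Seiberg–Witten invariants of the resulting closed manifold.

On the filling with slope $x$, this value is $\pm1$ if $p_i(x)=1$ and $0$ if $p_i(x)=0$, since the closed manifold is a logarithmic transform of multiplicity $p_i(x)$. Taking $x$ in the dual basis shows that $\ell_1,\ell_2,\ell_3$ are linearly independent.

For each $i$, the filling $Q_0$ gives a K3 surface, and $Q_J$ gives its FS-surgery along a fiber. By [FS1] the two sums agree, because $\Delta_J(1)=1$. Hence the two relative invariants are equal. ∎
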